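\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\Modr}{{\operatorname{\mathsf{Mod--}}}}
\newcommand{\klim}{\varinjlim\nolimits^{(\kappa)}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}

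\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm0}{Theorem 0}
\newtheorem*{prop0}{Proposition 0}
\newtheorem*{thma}{Theorem A}
\newtheorem*{propa}{Proposition A}
\newtheorem*{thmb}{Theorem B}
\begin{document}

\title{Periodicity theorems from finite exact sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $\sD$ be a definable class of modules over a ring~$R$.
 We prove that $\Ext^1_R(M,{-})$ vanishes on $\sD$ as soon as it vanishes
on the modules of finite pure-injective dimension in~$\sD$.
 Consequently, in Positselski's common generalization of the
flat/projective and fp-projective periodicity theorems for modules,
periodicity can be replaced by the existence of arbitrarily long finite
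exact sequences.
 For example, a module that is an $n$-th syzygy of a flat module for
every~$n$ is projective.
 For $\aleph_m$-presented modules $m+1$ steps suffice, and this bound is
optimal.
 The dual assertion for cotorsion modules is false.
 The method works in Grothendieck categories, where it also removes
the deconstructibility assumption from Positselski's theorem.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

\setcounter{subsection}{-1}

\subsection{{}} \label{introd-known}
 Let $R$ be a ring and $0\rarrow M\rarrow L\rarrow M\rarrow0$ be an exact
sequence of right $R$-modules.
 The following \emph{periodicity theorems} transfer a projectivity
property from $L$ to~$M$.
\begin{enumerate}
\item If $L$ is projective and $M$ is flat, then $M$ is projective
(Benson and Goodearl~\cite{BG}, Neeman~\cite{Neem}).
\item If $L$ is pure-projective and the sequence is pure, then $M$ is
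pure-projective (Simson~\cite{Sim}).
\item If $L$ is fp-projective, then $M$ is fp-projective when $R$ is
right coherent (\v Saroch and \v S\v tov\'\i\v cek~\cite{SarSt}), and
weakly fp-projective in general (Bazzoni, Hrbek, and
Positselski~\cite{BHP}).
\item If $L$ is filtered by $\aleph_m$-presentable weakly fp-projective
modules for some fixed $m<\omega$, then $M$ is weakly fp-projective
(Kaperonis and Golfis~\cite{KG}).
\item Let $\sS$ be a class of $\FP_\infty$-modules which contains $R$ and
is closed under extensions, direct summands, and kernels of epimorphisms.
 Let $(\sA,\sB)$ be the cotorsion pair with $\sB=\sS^{\perp_1}$, and put
$\sC=\varinjlim\sS$.
 If $L\in\sA$ and $M\in\sC$, then $M\in\sA$
(Positselski~\cite[Theorem~0(a)]{Pos}).
\end{enumerate}

 In each case, the hypothesis exhibits $M$ as a module of cocycles in
an infinite acyclic complex.
 We show that in~(5) no infinite complex is needed.
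 It is enough to have finite exact sequences
\begin{equation} \label{finite-sequence}
 0\rarrow M\rarrow L^0\rarrow L^1\rarrow\dotsb\rarrow L^{n-1}
 \rarrow Z\rarrow0 \tag{$*$}
\end{equation}
of all lengths, with no relation between the sequences for different~$n$.

\subsection{{}} \label{introd-theorem-zero}
 We begin with modules.
 A class of modules is \emph{definable} if it is closed under products,
direct limits, and pure submodules; the class $\sB$ in~(5) is an example.
 A module has \emph{pure-injective dimension} $\le n$ if it has a pure
exact coresolution of length~$n$ by pure-injective modules.
 It is \emph{$\aleph_m$-presented} if it can be given by at most
$\aleph_m$ generators and relations.

\begin{thm0}
 Let $R$ be a ring and $M$ be an $R$-module. \par
\textup{(a)} Let\/ $\sD$ be a definable class of $R$-modules.
 If\/ $\Ext^1_R(M,D)=0$ for all $D\in\sD$ of finite pure-injective
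dimension, then\/ $\Ext^1_R(M,D)=0$ for all $D\in\sD$. \par
\textup{(b)} Let\/ $\sA$ and\/ $\sC$ be as in~\textup{(5)}.
 If for every $n\ge1$ there is an exact sequence~\eqref{finite-sequence}
with $L^i\in\sA$ and $Z\in\sC$, then $M\in\sA$. \par
 When $M$ is\/ $\aleph_m$-presented, $m<\omega$, it suffices to consider
modules $D$ of pure-injective dimension\/ $\le m+1$ in~\textup{(a)},
and the single value $n=m+1$ in~\textup{(b)}.
\end{thm0}

 Part~(b) contains~(5), and the following cases appear to be new already.
 A module which for every~$n$ is an $n$-th syzygy of a flat module is
projective.
 Over a right coherent ring, a module which is an $n$-th syzygy for
every~$n$ is fp-projective.
 The pure-injective modules test flatness, while by part~(a) the modules
of finite pure-injective dimension test projectivity.

 The closest earlier result to part~(a) is the theorem of \v Saroch and
\v S\v tov\'\i\v cek~\cite{SarSt} that a class closed under products and
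direct limits has the same left $\Ext^1$-orthogonal as its definable
closure.
 Another test, by direct sums of copies of one module and under size
restrictions on a resolution of $M$, is given in~\cite{EG}.

 Theorem~0 is sharp.
 It also breaks the symmetry between the two parts
of~\cite[Theorem~0]{Pos}: cotorsion periodicity~\cite{BCE} has no
strengthening dual to part~(a).

\begin{prop0}
\textup{(i)} For every $m\ge0$ there is a ring with a nonprojective\/
$\aleph_m$-presented module $M$ which is an $m$-th syzygy of a flat
module.
 One has\/ $\Ext^1(M,D)=0$ for all $D$ of pure-injective
dimension\/~$\le m$. \par
\textup{(ii)} There is a ring with a non-cotorsion module $B$ such that\/
$\Ext^1(F,B)=0$ for all flat modules $F$ of finite projective dimension.
\end{prop0}

\subsection{{}} \label{introd-theorem-A}
 Theorem~0 comes from a result about categories.
 Let $\kappa$ be an uncountable regular cardinal, $\sK$ be a locally
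$\kappa$-presentable Grothendieck category, and $\sS$ be any class of
$\kappa$-presentable objects in~$\sK$.
 (The finitely presentable setting is included by taking
$\kappa=\aleph_1$.)
 Put
$$
 \sA=\Fil(\sS)^\oplus,\qquad \sB=\sS^{\perp_{\ge1}},\qquad
 \sA'={}^{\perp_{\ge1}}\sB,\qquad \sC=\varinjlim\sA.
$$
 So $\sA$ consists of the direct summands of $\sS$-filtered objects.
 One has $\sA\subset\sA'$, with equality if $\sS$ contains a set of
generators and $\sS^{\perp_1}=\sB$.
 Write $\dim X\le d$ if $\Ext^i_\sK(X,B)=0$ for all $B\in\sB$ and $i>d$.
 We will consider the following condition:
\begin{enumerate}
\item[(H)] there is an integer $d\ge0$ such that $\dim X\le d$ whenever
$X$ is the direct limit of a system of $\kappa$-presentable objects
from $\sA$ indexed by a poset of cardinality~$<\kappa$.
\end{enumerate}

 Call an object \emph{tame} if it is a directed union of
$\kappa$-presentable subobjects.
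 An exact sequence~\eqref{finite-sequence} is \emph{tame} if the kernels
of the maps out of $L^0$,~\dots, $L^{n-1}$ are tame.
 For a class $\sX\subset\sK$, let $\sY$ consist of the tame objects $Y$
admitting an exact sequence $0\rarrow Y\rarrow L\rarrow Z\rarrow0$ with
$L\in\sA$ and $Z\in\sX\cup\{0\}$, and put $\Omega(\sX)=\Fil(\sY)^\oplus$.

\begin{thma}
 Assume~\textup{(H)}.
 Then any object lying in\/ $\Omega^n(\sC)$ for infinitely many~$n$
belongs to\/~$\sA'$.
 In particular, if for every $n\ge1$ there is a tame exact
sequence~\eqref{finite-sequence} with $L^i\in\sA$ and $Z\in\sC$,
then $M\in\sA'$.
\end{thma}

\begin{propa}
\textup{(i)} Condition~\textup{(H)} holds if $\kappa<\aleph_\omega$.
 It also holds if\/ $\sS$ is the class of all $\kappa$-presentable
objects. \par
\textup{(ii)} An exact sequence~\eqref{finite-sequence} with $L^i\in\sA$
is tame if it is $\kappa$-pure exact.
 It is also tame if the images of the maps out of $L^0$,~\dots, $L^{n-1}$
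belong to\/ $\sC$ and the functors\/ $\Ext^1_\sK(S,{-})$, $S\in\sS$,
preserve $\kappa$-direct limits.
\end{propa}

 Thus, for a class $\sS$ of $\FP_2$-objects in a locally finitely
presentable category and sequences with cocycles in $\sC$, both~(H) and
tameness are automatic.
 This is the setting of~\cite[Proposition~A(i)]{Pos}.

\subsection{{}} \label{introd-theorem-B}
 For infinite complexes, the same method needs no tameness, and it
needs no condition~(H) if one keeps to $\kappa$-direct limits.

\begin{thmb}
 In the notation of Section~\ref{introd-theorem-A}, let $L^\bu$ be
an acyclic complex with terms in\/~$\sA$.
 Assume either that its objects of cocycles are $\kappa$-direct limits
of objects from\/ $\sA$, or that they belong to\/ $\sC$
and~\textup{(H)} holds.
 Then they belong to\/~$\sA'$.
\end{thmb}

 This contains~\cite[Theorem~A]{Pos} for all regular cardinals, as well
as item~(4).
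 In~\cite{Pos} the class $\klim\sS$ is assumed to be deconstructible,
which can fail~\cite[Remark~6.9]{Pos}, and the vanishing of Ext is
asserted only against the objects of $\sB$ lying in that class.
 We do not know whether the second assertion of Theorem~A holds without
tameness, or without~(H) when $Z\in\klim\sS$.

\subsection{{}}
 The idea of the proof of Theorem~A is that a large $(n+1)$-th syzygy is
filtered by $n$-th syzygies of smaller size, and one filtration can be
chosen to serve all~$n$ at once.
 We construct it with elementary submodels, whose use in questions of
deconstructibility follows Cox~\cite{Cox}.
 Losing one step at each drop of cardinality is harmless because
a cardinal can drop only finitely many times.
 The same principle underlies the trees of Davies~\cite{Dav} and Shelah's
$\lambda$-systems~\cite[Chapter~VII]{EM}.
 All the results are proved in ZFC.

 Sections~\ref{dimension-secn}--\ref{tame-secn} prepare the tools and
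prove Proposition~A.
 Theorems~A, 0, and~B are proved in Sections~\ref{syzygies-secn},
\ref{definable-secn}, and~\ref{complexes-secn}, respectively, and
Proposition~0 in Section~\ref{examples-secn}.

\Section{Relative Dimension and Direct Limits} \label{dimension-secn}

 Unless stated otherwise, we use the notation of
Section~\ref{introd-theorem-A}.
 The symbols $\perp_1$ and $\perp_{\ge1}$ refer to orthogonality with
respect to $\Ext^1$ and to all $\Ext^i$, $i\ge1$.
 A \emph{$\kappa$-direct limit} is a colimit over a poset in which all
subsets of cardinality~$<\kappa$ have upper bounds; $\klim\sX$ is
the class of such limits of objects from~$\sX$.
 An exact sequence is \emph{$\kappa$-pure} if $\Hom_\sK(P,{-})$ keeps it
exact for all $\kappa$-presentable~$P$.
 The $\kappa$-presentable objects are closed under colimits of
size~$<\kappa$ \cite[Proposition~1.16]{AR} and under
extensions~\cite[Lemma~A.4]{Sto}.

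 A well-ordered chain is \emph{smooth} if its term at each limit ordinal
is the direct limit of the preceding terms.
 An object $X$ is \emph{filtered} by objects $(Y_\xi)_{\xi<\sigma}$ if
there is a smooth chain of subobjects $(X_\xi)_{\xi\le\sigma}$ with
$X_0=0$, \ $X_\sigma=X$, and $X_{\xi+1}/X_\xi\simeq Y_\xi$.
 We need two results of Eklof and Trlifaj~\cite{ET}, in the form valid
for Grothendieck categories (see~\cite[Lemma~2.4 and Theorem~2.5]{Pos}):
\begin{enumerate}
\item[(E1)] $\Fil({}^{\perp_1}\sX)^\oplus={}^{\perp_1}\sX$ for any
class~$\sX$;
\item[(E2)] ${}^{\perp_1}(\sU^{\perp_1})=\Fil(\sU)^\oplus$ for any
set $\sU$ containing a set of generators.
\end{enumerate}

 For projective dimensions of modules, part~(c) of the next lemma is due
to Osofsky~\cite{Os1}.
 The argument for part~(b) is also well known; cf.~\cite{BCE}.

\begin{lem} \label{dimension-lemma}
\textup{(a)} A direct summand of an object filtered by objects of
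dimension\/ $\le d$ has dimension\/~$\le d$. \par
\textup{(b)} The direct limit of a smooth chain of objects of dimension\/
$\le d$ has dimension\/ $\le d+1$. \par
\textup{(c)} A direct limit of objects of\/ $\sA'$ over a poset of
cardinality\/ $\le\aleph_m$ has dimension\/ $\le m+1$.
\end{lem}

\begin{proof}
 For~(a), apply~(E1) to the cosyzygies of the objects of~$\sB$.

 In~(b), let $(X_\alpha)_{\alpha<\delta}$ be the chain.
 For $\beta\le\delta$, let $K_\beta$ be the kernel of
$\coprod_{\alpha<\beta}X_\alpha\rarrow\varinjlim_{\alpha<\beta}X_\alpha$.
 These kernels form a filtration of~$K_\delta$.
 The projection identifies $K_{\beta+1}$ with
$\coprod_{\alpha<\beta}X_\alpha$, so $K_{\beta+1}/K_\beta\simeq
\varinjlim_{\alpha<\beta}X_\alpha$, which is zero or a term of the chain.
 By~(a), both $K_\delta$ and $\coprod_{\alpha<\delta}X_\alpha$ have
dimension $\le d$, and the claim follows.

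 Part~(c) follows from~(b) by induction, since an infinite directed poset
is the union of a smooth chain of directed subsets of smaller
cardinality~\cite[Lemma~1.6]{AR}.
\end{proof}

\begin{proof}[Proof of Proposition~A(i)]
 If $\kappa=\aleph_{m+1}$, take $d=m+1$ and use
Lemma~\ref{dimension-lemma}(c).
 If $\sS$ consists of all $\kappa$-presentable objects, take $d=0$.
\end{proof}

\Section{Restriction to Elementary Submodels} \label{models-secn}

 By the Gabriel--Popescu theorem, we may regard $\sK$ as a class defined
by a formula with a set parameter.
 Fix a small full subcategory $\sP\subset\sK$ of representatives of
the $\kappa$-presentable objects, and an integer $r$ large enough for
the finitely many formulas to which elementarity is applied below.

 A \emph{model} is a set $N$ which is a $\Sigma_r$-elementary
substructure of the universe of sets, has $\kappa$, $\sP$, and
the parameter defining $\sK$ among its elements, and is such that
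$N\cap\kappa$ is an ordinal.
 It is \emph{small} if $|N|<\kappa$.
 The following facts are standard consequences of elementarity,
the reflection principle, and the L\"owenheim--Skolem theorem.
\begin{itemize}
\item The union of a directed set of models is a model.
\item If $x\in N$ and $|x|<\kappa$, then $x\subset N$.
\item A set of cardinality $<\kappa$ is a subset of a small model.
 A set of cardinality $\lambda\ge\kappa$ is a subset of a model of
cardinality~$\lambda$.
\item If $N$ is a model with $\kappa\subset N$ and $p\in N$, then
the small models $N'$ with $p\in N'\subset N$ form a $\kappa$-directed
set with union~$N$.
\end{itemize}

 A statement holds for \emph{almost all} models if there is a set $p$
such that it holds for all models $N\ni p$.
 We speak similarly of almost all small models and of almost all pairs of
models $N\subset N'$.
 The following remark will be used without mention.
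 If, for each $i$ in a set $I$, a statement $\Phi_i$ holds for almost all
$N$, then for almost all $N$ the statements $\Phi_i$ with $i\in I\cap N$
hold simultaneously.
 Indeed, one takes for~$p$ the family of the parameters $(p_i)_{i\in I}$.
 When $I$ is countable, one has $I\cap N=I$ here.

 For an object $X\in\sK\cap N$, the objects and morphisms of the comma
category $(\sP\downarrow X)$ which belong to $N$ form a filtered
category.
 Define the \emph{restriction} of $X$ to $N$ as the colimit over it,
$$
 X|_N=\varinjlim\nolimits_{(P\to X)\in(\sP\downarrow X)\cap N}P.
$$
 This is a functor $\sK\cap N\rarrow\sK$, with natural maps
$X|_N\rarrow X|_{N'}\rarrow X$ for $N\subset N'$.
 The object $X|_N$ is $\max(\kappa,|N|^+)$-presentable.
 As a function of $N$, it takes directed unions to direct limits.
 Moreover, $X|_N=X$ if $(\sP\downarrow X)\subset N$
\cite[Proposition~1.22]{AR}.
 Hence, for any object $X$ and any set $p$, there is a $\kappa$-directed
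set $I$ of small models containing $p$ and $X$ such that
\begin{equation} \label{limit-of-restrictions}
 X=\varinjlim\nolimits_{N\in I}X|_N.
\end{equation}

\begin{lem} \label{restriction-lemma}
 Let $N$ be a model. \par
\textup{(a)} If $X\in N$ is $\kappa$-presentable, then $X|_N=X$. \par
\textup{(b)} The restriction functor is additive and right exact. \par
\textup{(c)} If a direct system $(X_i)_{i\in I}$ and its colimit cocone
with vertex $X$ belong to $N$, then
$X|_N=\varinjlim_{i\in I\cap N}X_i|_N$.
\end{lem}

\begin{proof}
 In~(a), the category $(\sP\downarrow X)\cap N$ contains an isomorphism
$P\rarrow X$, which is a terminal object.

 We next prove~(c) for a $\kappa$-directed poset~$I$.
 Consider the presheaf of sets $h_X(P)=\Hom_\sK(P,X)\cap N$ on
$\sP\cap N$.
 A morphism $P\rarrow X$ factors through some $X_i$, and two such
factorizations agree at a later index.
 By elementarity the same is true within $N$, so
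$h_X=\varinjlim_{i\in I\cap N}h_{X_i}$.
 It remains to note that $X|_N$ is the value at $h_X$ of
the colimit-preserving extension of the inclusion $\sP\cap N\rarrow\sK$
to presheaves.

 All the auxiliary diagrams in the rest of the proof can be chosen
in~$N$.
 Any morphism is a $\kappa$-direct limit of morphisms between
$\kappa$-presentable objects, and these have $\kappa$-presentable
cokernels.
 By the two cases already treated, restriction preserves cokernels.

 Let $(X_j)_{j\in J}\in N$ be a family with $|J|<\kappa$, so that
$J\subset N$.
 Write $X_j$ as a $\kappa$-direct limit of $\kappa$-presentable objects
$P_{j,i}$, $i\in I_j$.
 Then $\coprod_jX_j$ is the $\kappa$-direct limit of
the $\kappa$-presentable objects $\coprod_jP_{j,i(j)}$ over the poset
$\prod_jI_j$.
 The projections $(\prod_jI_j)\cap N\rarrow I_j\cap N$ are surjective,
so restriction preserves this coproduct.
 In particular it is additive, and~(b) is proved.

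 An arbitrary coproduct is the $\kappa$-direct limit of its subcoproducts
of size~$<\kappa$.
 Therefore $(\coprod_{j\in J}X_j)|_N=\coprod_{j\in J\cap N}X_j|_N$ for
every family in~$N$.
 Now~(c) follows in general, because $\varinjlim_iX_i$ is the cokernel of
the usual map $\coprod_{i\le j}X_i\rarrow\coprod_iX_i$.
\end{proof}

 Denote by $\sL_d$ the class of all objects $X$ such that
$\dim X|_N\le d$ for almost all small models~$N$.

\begin{lem} \label{local-dimension-lemma}
 If $X\in\sL_d$, then $X|_N\in\sL_d$ for almost all models~$N$.
\end{lem}

\begin{proof}
 By~\eqref{limit-of-restrictions}, we have $X=\varinjlim_{i\in I}X_i$
for a system of $\kappa$-presentable objects with the following property:
the direct limit over every directed subset of $I$ of
cardinality~$<\kappa$ has dimension~$\le d$.
 Indeed, a directed union of fewer than $\kappa$ small models is a small
model.
 Conversely, by Lemma~\ref{restriction-lemma}, the direct limit of any
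system with this property lies in~$\sL_d$.
 If $N$ contains our system, then $X|_N=\varinjlim_{i\in I\cap N}X_i$,
and this subsystem inherits the property.
\end{proof}

\Section{Tame Objects and Filtrations} \label{tame-secn}

 Restriction need not be left exact.
 Call a monomorphism $f$ \emph{stable} if $f|_N$ is a monomorphism for
almost all small~$N$.
 By Lemma~\ref{restriction-lemma}, split monomorphisms and monomorphisms
between $\kappa$-presentable objects are stable, and stable monomorphisms
are closed under compositions and direct limits.

\begin{lem} \label{tame-lemma}
\textup{(a)} If $X$ is tame, then $X|_N$ is a tame subobject of $X$ for
almost all~$N$.
 Conversely, $X$ is tame if $X|_N\rarrow X$ is a monomorphism for almost
all small~$N$. \par
\textup{(b)} Let $f\colon Y\rarrow X$ be a monomorphism.
 If $Y$ is tame, then $f|_N$ is a monomorphism for almost all~$N$.
 If $f$ is stable and $X$ is tame, then $Y$ is tame.
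\end{lem}

\begin{proof}
 If $X$ is the directed union of $\kappa$-presentable subobjects $X_i$,
$i\in I$, then $X|_N=\bigcup_{i\in I\cap N}X_i$ for almost all~$N$ by
Lemma~\ref{restriction-lemma}.
 The converse follows from~\eqref{limit-of-restrictions}.
 Part~(b) follows from~(a), since the compositions
$Y|_N\rarrow Y\rarrow X$ and $Y|_N\rarrow X|_N\rarrow X$ coincide.
\end{proof}

 The next lemma takes the place of the Hill lemma~\cite{Sto} used
in~\cite{BHP,Pos}.

\begin{lem} \label{filtration-lemma}
 Let $X$ be filtered by tame objects $(Y_\xi)_{\xi<\sigma}$.
 Then $X$ is tame.
 For almost all $N\subset N'$, the object $X|_N$ is filtered by
the objects $Y_\xi|_N$ with $\xi\in\sigma\cap N$, and $X|_{N'}/X|_N$ is
filtered by the objects
$$
 Y_\xi|_{N'}/Y_\xi|_N \quad(\xi\in\sigma\cap N)
 \qquad\text{and}\qquad
 Y_\xi|_{N'} \quad(\xi\in\sigma\cap N'\setminus N).
$$
\end{lem}

\begin{proof}
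 Let $N$ contain the filtration $(X_\xi)_{\xi\le\sigma}$, and assume that
$Y_\xi|_N\subset Y_\xi$ for all $\xi\in\sigma\cap N$.
 We show by induction on $\eta\in N$, \ $\eta\le\sigma$, that $X_\eta|_N$
is a subobject of $X_\eta$ and that $X_\eta|_N\cap X_\xi=X_\xi|_N$ for
all $\xi\le\eta$ in~$N$.

 If $\eta=\zeta+1$, then $\zeta\in N$, and the exact sequence
$X_\zeta|_N\rarrow X_\eta|_N\rarrow Y_\zeta|_N\rarrow0$ maps to
the exact sequence $0\rarrow X_\zeta\rarrow X_\eta\rarrow Y_\zeta
\rarrow0$.
 The two outer maps are monomorphisms.
 Hence so is the middle one, and $X_\eta|_N\cap X_\zeta=X_\zeta|_N$.
 If $\eta$ is a limit ordinal, then
$X_\eta|_N=\varinjlim_{\zeta\in\eta\cap N}X_\zeta|_N$, and we use
the exactness of direct limits.
 Taking $\eta=\sigma$, we see that $X$ is tame.

 Filter $X|_N$ by the subobjects $X|_N\cap X_\xi$, \ $\xi\le\sigma$.
 For $\xi\in\sigma\cap N$, the $\xi$-th quotient is $Y_\xi|_N\subset
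Y_\xi$.
 For $\xi\notin N$ it is zero.
 Indeed, the least $\eta\in N$ above $\xi$ is a limit ordinal with
$\eta\cap N\subset\xi$, so
$X|_N\cap X_{\xi+1}\subset X_\eta|_N\subset X_\xi$.

 The same holds for $N'$, and the filtration of $X|_N$ is induced from
that of~$X|_{N'}$.
 So the successive quotients of the image filtration on $X|_{N'}/X|_N$
are as stated.
\end{proof}

 Restriction respects direct summands.
 Thus every $L\in\sA$ is tame, and
\begin{equation} \label{restrictions-of-A}
 L|_N\in\sA \quad\text{and}\quad L|_{N'}/L|_N\in\sA
 \quad\text{for almost all $N\subset N'$}.
\end{equation}

\begin{proof}[Proof of Proposition~A(ii)]
 Let $0\rarrow Y\rarrow L\rarrow Z\rarrow0$ be one of the short exact
sequences composing~\eqref{finite-sequence}.
 By Lemma~\ref{tame-lemma}(b), it suffices to show that $Y\rarrow L$ is
stable.
 Note that if $Z=\varinjlim_iZ_i$, then $Y\rarrow L$ is the direct limit
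of the monomorphisms $Y\rarrow L\times_ZZ_i$ with cokernels~$Z_i$.
 In the $\kappa$-pure case, choose $Z_i$ to be $\kappa$-presentable;
then these monomorphisms split, and we are done.

 In the second case, let $\sQ$ be the class of objects $Z$ such that all
monomorphisms with cokernel $Z$ are stable.
 It is closed under direct limits by the preceding remark, hence under
direct summands.
 It is closed under extensions because stable monomorphisms compose.
 To prove $\sC\subset\sQ$, it therefore suffices to check that
$\sS\subset\sQ$.
 Consider an extension of $S\in\sS$ by an object $Y$, and write $Y$ as
a $\kappa$-direct limit of $\kappa$-presentable objects~$Y_i$.
 By assumption, the extension is induced from some $Y_i$.
 So it is the direct limit of the pushouts
$0\rarrow Y_j\rarrow E_j\rarrow S\rarrow0$, \ $j\ge i$, all of whose
terms are $\kappa$-presentable.
\end{proof}

\Section{Syzygies of All Finite Orders} \label{syzygies-secn}

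 In this section we prove Theorem~A.
 By Lemma~\ref{filtration-lemma}, all objects of $\Omega(\sX)$ are tame,
for any class~$\sX$.
 By Lemma~\ref{dimension-lemma}(a), if the objects of $\sX$ have
dimension $\le d+1$, where $d\ge0$, then those of $\Omega(\sX)$ have
dimension~$\le d$.

\begin{lem} \label{omega-lemma}
 For every $X\in\Omega(\sX)$ there is a subset\/ $\sX_0\subset\sX$ with
the following properties. \par
\textup{(a)} For almost all $N$, one has
$X|_N\in\Omega(\{Z|_N: Z\in\sX_0\cap N\})$. \par
\textup{(b)} If the objects of\/ $\sX$ are tame, then, for almost all
$N\subset N'$,
$$
 X|_{N'}/X|_N\in\Omega\bigl(\{Z|_{N'}/Z|_N: Z\in\sX_0\cap N\}
 \cup\{Z|_{N'}: Z\in\sX_0\cap N'\}\bigr).
$$
\end{lem}

\begin{proof}
 The object $X$ is a direct summand of an object filtered by tame objects
$Y$, each of which comes with an exact sequence
$0\rarrow Y\rarrow L\rarrow Z\rarrow0$, where $L\in\sA$ and
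$Z\in\sX\cup\{0\}$.
 Let $\sX_0$ be the set of the nonzero objects $Z$ that occur.
 By Lemma~\ref{filtration-lemma}, it suffices to examine one such
sequence.

 For almost all $N$, the sequence
\begin{equation} \label{restricted-sequence}
 0\rarrow Y|_N\rarrow L|_N\rarrow Z|_N\rarrow0
\end{equation}
is exact, with $Y|_N$ tame and $L|_N\in\sA$, by Lemma~\ref{tame-lemma}
and~\eqref{restrictions-of-A}.
 This proves~(a).

 If $Z$ is tame, then for almost all $N\subset N'$
the sequence~\eqref{restricted-sequence} embeds into the one for~$N'$.
 The quotient is an exact sequence
\begin{equation} \label{quotient-sequence}
 0\rarrow Y|_{N'}/Y|_N\rarrow L|_{N'}/L|_N\rarrow Z|_{N'}/Z|_N\rarrow0
\end{equation}
with the middle term in~$\sA$.
 It remains to show that its first term is tame.
 Fix $N$ and $N'$, and restrict the three sequences to a third
model~$N''$.
 As $Y|_N$, $Y|_{N'}$, and $Z|_N$ are tame, for almost all $N''$
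the first two sequences stay exact and the map $Z|_N\rarrow Z|_{N'}$
stays a monomorphism.
 By right exactness and the snake lemma, \eqref{quotient-sequence}~stays
exact as well.
 So its monomorphism is stable, and Lemma~\ref{tame-lemma}(b) applies.
\end{proof}

 Lemma~\ref{omega-lemma}(a) gives
\begin{equation} \label{omega-lowers-dimension}
 \Omega(\sL_{d+1})\subset\sL_d \qquad\text{for all $d\ge0$}.
\end{equation}
 Put $\sF_0=\sL_1$ and $\sF_{n+1}=\Omega(\sF_n)$.
 Then $\sF_1\subset\sL_0\subset\sF_0$.
 Since $\Omega$ preserves inclusions, we have
$\sF_0\supset\sF_1\supset\sF_2\supset\dotsb$.

\begin{lem} \label{one-step-lemma}
 Let $n\ge0$. \par
\textup{(a)} If $X\in\sF_n$, then $X|_N\in\sF_n$ for almost all~$N$. \par
\textup{(b)} If $X\in\sF_{n+1}$, then $X|_{N'}/X|_N\in\sF_n$ for almost
all $N\subset N'$.
\end{lem}

\begin{proof}
 Part~(a) follows by induction from Lemmas~\ref{local-dimension-lemma}
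and~\ref{omega-lemma}(a).

 In~(b), first let $n=0$.
 Then $X$ is tame and lies in~$\sL_0$.
 For almost all $N\subset N'$, the objects $X|_N\subset X|_{N'}$ are also
tame and lie in~$\sL_0$.
 The inclusion is therefore stable, so almost all small restrictions of
its cokernel are cokernels of monomorphisms between objects of
dimension~$\le0$.
 Thus $X|_{N'}/X|_N\in\sL_1=\sF_0$.

 For $n\ge1$, the objects of $\sF_n$ are tame, so
Lemma~\ref{omega-lemma}(b) applies to $\sX=\sF_n$.
 For almost all $N\subset N'$, the objects $Z|_{N'}/Z|_N$ appearing there
lie in $\sF_{n-1}$ by induction, and the objects $Z|_{N'}$ lie in
$\sF_n\subset\sF_{n-1}$ by~(a).
 Hence $X|_{N'}/X|_N\in\Omega(\sF_{n-1})=\sF_n$.
\end{proof}

\begin{thm} \label{intersection-theorem}
\textup{(a)} One has\/ $\bigcap_{n\ge0}\sF_n\subset\sA'$. \par
\textup{(b)} Any $\kappa^{+m}$-presentable object of\/ $\sF_{m+1}$
belongs to\/ $\sA'$, where $\kappa^{+m}$ denotes the $m$-th cardinal
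successor of $\kappa$, \ $0\le m<\omega$.
\end{thm}

\begin{proof}
 (a)~Let $X\in\bigcap_n\sF_n$.
 We use induction on the least regular cardinal $\mu\ge\kappa$ for which
$X$ is $\mu$-presentable.
 If $\mu=\kappa$, then $X=X|_N$ for all models $N\ni X$.
 As $X\in\sF_1\subset\sL_0$, we get $X\in\sA'$.

 Let $\mu>\kappa$.
 Write $X$ as a direct limit of $\kappa$-presentable objects~$P_i$.
 Then $X$ is the $\mu$-direct limit of the objects
$\varinjlim_{j\in J}P_j$, where $J$ ranges over the directed subsets of
cardinality~$<\mu$.
 Hence $X$ is a direct summand of one of them.
 Fix such a subset $J$ and put $\lambda=|J|$; then
$\kappa\le\lambda<\mu$.

 Choose a parameter $p$ which records this presentation of $X$ as
a direct summand, ensures that $X|_N\subset X$, and makes both assertions
of Lemma~\ref{one-step-lemma} hold for $X$ and \emph{all} $n$
simultaneously.
 Choose a smooth chain of models $(N_\alpha)_{\alpha<\lambda}$ such that
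$p\in N_0$, \ $|N_\alpha|<\lambda$, and $J\subset N=\bigcup_\alpha
N_\alpha$.
 For $\lambda=\kappa$ this is possible by regularity; for
$\lambda>\kappa$ one takes $|N_\alpha|\le\kappa+|\alpha|$.

 Lemma~\ref{restriction-lemma} gives
$X=X|_N=\bigcup_\alpha X|_{N_\alpha}$.
 So $X$ is filtered by $X|_{N_0}$ and the objects
$X|_{N_{\alpha+1}}/X|_{N_\alpha}$.
 By the choice of $p$, each of these lies in $\bigcap_n\sF_n$.
 Each is also $\nu$-presentable for some regular cardinal $\nu$ with
$\kappa\le\nu\le\lambda<\mu$.
 By induction they belong to $\sA'$, and so does $X$ by
Lemma~\ref{dimension-lemma}(a).

 (b)~The case of a $\kappa$-presentable object used only that
$X\in\sF_1$.
 Otherwise $m\ge1$, and the same construction filters $X$ by
$\kappa^{+(m-1)}$-presentable objects of~$\sF_m$.
 Now use induction on~$m$.
\end{proof}

\begin{proof}[Proof of Theorem~A from Section~\ref{introd-theorem-A}]
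 Let $Z=\varinjlim_{i\in I}L_i$ with $L_i\in\sA$.
 For almost all small $N$, we have $Z|_N=\varinjlim_{i\in I\cap N}L_i|_N$,
where the objects $L_i|_N$ are $\kappa$-presentable and lie in $\sA$
by~\eqref{restrictions-of-A}.
 So condition~(H) gives
\begin{equation} \label{C-in-Ld}
 \sC\subset\sL_d.
\end{equation}
 By~\eqref{omega-lowers-dimension}, it follows that
$\Omega^d(\sC)\subset\sL_0\subset\sF_0$, hence
$\Omega^{n+d}(\sC)\subset\sF_n$ for all~$n$.
 The classes $\sF_n$ decrease, so the first assertion follows from
Theorem~\ref{intersection-theorem}(a).
 For the second one, note that a tame sequence~\eqref{finite-sequence}
shows that $M\in\Omega^n(\sC)$.
\end{proof}

\Section{Definable Classes and Finite Pure-Injective Dimension}
\label{definable-secn}

 In this section we prove Theorem~0, by reducing it to a statement about
locally coherent categories.
 An object $H$ of such a category is \emph{fp-injective} if
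$\Ext^1(S,H)=0$ for all finitely presentable~$S$; then all $\Ext^i(S,H)$,
$i\ge1$, vanish.
 For finitely presentable $S$, the functors $\Ext^i(S,{-})$ preserve
direct limits~\cite[Lemma~3.5]{Pos}.

\begin{prop} \label{coherent-prop}
 Let\/ $\sH$ be a locally coherent Grothendieck category and $M\in\sH$.
 If\/ $\Ext^1_\sH(M,H)=0$ for all fp-injective objects $H$ of finite
injective dimension, then the same holds for all fp-injective~$H$.
 If $M$ is\/ $\aleph_{m+1}$-presentable, it suffices to consider $H$ of
injective dimension\/ $\le m+1$.
\end{prop}

\begin{proof}
 Take $\sK=\sH$ and $\kappa=\aleph_1$, and let $\sS$ be a set of
representatives of the finitely presentable objects.
 Then $\sB$ is the class of fp-injective objects and $\sC=\sH$.
 Condition~(H) holds with $d=1$, so $\sF_0=\sH$ by~\eqref{C-in-Ld}.
 By Proposition~A(ii), all subobjects of objects of $\sA$ are tame.

 Let $\sU_0$ be the set of quotients of objects of~$\sS$.
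 By Baer's criterion, $\sU_0^{\perp_1}$ is the class of injective
objects.
 Inductively, choose for each object of $\sU_n$ an epimorphism onto it
from a coproduct of objects of $\sS$, and let $\sU_{n+1}$ be the set of
the kernels.
 Then $\Fil(\sS\cup\sU_n)^\oplus\subset\sF_n$ for all~$n$.
 By dimension shifting, $(\sS\cup\sU_n)^{\perp_1}$ consists of
the fp-injective objects of injective dimension~$\le n$.
 If $\Ext^1_\sH(M,{-})$ vanishes on this class, then $M\in\sF_n$ by~(E2).
 Both assertions now follow from Theorem~\ref{intersection-theorem}.
\end{proof}

 We recall the functorial description of definable classes;
see~\cite[Sections~11.1 and 12.1--12.4]{Pre} and~\cite{Her,Kra}.
 Let $\sG$ be the locally coherent category of additive functors from
finitely presented left $R$-modules to abelian groups.
 The functor $t\colon\Modr R\rarrow\sG$, \ $t(X)=X\otimes_R{-}$, is fully
faithful and preserves colimits and finite presentability.
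 Its essential image consists of the fp-injective objects, and
the pure-injective modules correspond to the injective objects.
 A sequence of modules is pure exact if and only if its image under $t$
is exact.

 For any definable class $\sD\subset\Modr R$, there is a localizing
subcategory $\sT\subset\sG$, generated by finitely presentable objects,
such that $D\in\sD$ if and only if $t(D)$ is \emph{torsion-free}, that
is, $\Hom_\sG(\sT,t(D))=0$.
 The quotient category $\sH=\sG/\sT$ is locally coherent.
 Up to isomorphism, its finitely presentable objects are the images of
those of $\sG$ under the quotient functor $q\colon\sG\rarrow\sH$.
 Finally, $\sD$ is closed under pure-injective envelopes and pure
quotients~\cite[Theorem~3.4.8]{Pre}.
 Put $\Phi=qt$.

\begin{lem} \label{dictionary-lemma}
\textup{(a)} For $D\in\sD$, the object\/ $\Phi(D)$ is fp-injective, and\/
$\Hom_R(X,D)\simeq\Hom_\sH(\Phi(X),\Phi(D))$ naturally in
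the module~$X$. \par
\textup{(b)} Any fp-injective object of\/ $\sH$ of injective dimension\/
$\le n$ is isomorphic to\/ $\Phi(D)$ for some $D\in\sD$ of pure-injective
dimension\/~$\le n$.
\end{lem}

\begin{proof}
 Let $s$ be the right adjoint of~$q$.
 As for any localizing subcategory, $q$ and $s$ identify the torsion-free
injective objects of $\sG$ with the injective objects of~$\sH$.

 (a)~The module $D$ has a pure-injective coresolution inside~$\sD$.
 So $t(D)$ has a coresolution by torsion-free injective objects, and
therefore $\Ext^i_\sG(G,t(D))\simeq\Ext^i_\sH(q(G),\Phi(D))$ for all
$G\in\sG$ and $i\ge0$.
 Take $i=1$ with $G$ finitely presentable, and then $i=0$ with $G=t(X)$.

 (b)~Let $H$ be fp-injective, with an injective coresolution $J^\bu$ of
length~$\le n$.
 For finitely presentable $G\in\sG$, the complex
$\Hom_\sG(G,s(J^\bu))\simeq\Hom_\sH(q(G),J^\bu)$ has no cohomology in
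positive degrees.
 Hence $s(J^\bu)$ is an injective coresolution of $s(H)$, and $s(H)$ is
fp-injective.
 It is also torsion-free, so $s(H)\simeq t(D)$ with $D\in\sD$.
 The complex $s(J^\bu)$ comes from a pure-injective coresolution of $D$
of length $\le n$, and $\Phi(D)\simeq qs(H)\simeq H$.
\end{proof}

\begin{thm} \label{definable-theorem}
 Let\/ $\sD$ be a definable class of $R$-modules and
$f\colon K\rarrow P$ be a morphism of $R$-modules with $P$
pure-projective.
 If the map\/ $\Hom_R(f,D)$ is surjective for all $D\in\sD$ of finite
pure-injective dimension, then it is surjective for all $D\in\sD$.
 If\/ $\coker f$ is\/ $\aleph_m$-presented, it suffices to consider $D$
of pure-injective dimension\/ $\le m+1$.
\end{thm}

\begin{proof}
 By Lemma~\ref{dictionary-lemma}, the map $\Hom_\sH(\Phi(f),J)$ is
surjective for all injective $J\in\sH$.
 So $\Phi(f)$ is a monomorphism.
 Its cokernel is $\Phi(M)$, where $M=\coker f$.
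 The object $\Phi(P)$ is a direct summand of a coproduct of finitely
presentable objects, so $\Ext^1_\sH(\Phi(P),\Phi(D))=0$ for $D\in\sD$.
 Consequently,
$$
 \Ext^1_\sH(\Phi(M),\Phi(D))\simeq\coker\Hom_R(f,D)
 \qquad\text{for all $D\in\sD$}.
$$
 By Lemma~\ref{dictionary-lemma}(b), the object $\Phi(M)$ satisfies
the hypothesis of Proposition~\ref{coherent-prop}.
 By that proposition and Lemma~\ref{dictionary-lemma}(a), the left-hand
side vanishes for all $D\in\sD$.
 For the last assertion, note that $\Phi(M)$ is
$\aleph_{m+1}$-presentable when $M$ is $\aleph_m$-presented.
\end{proof}

\begin{proof}[Proof of Theorem~0 from Section~\ref{introd-theorem-zero}]
 For~(a), apply Theorem~\ref{definable-theorem} to the monomorphism in
an exact sequence $0\rarrow K\rarrow P\rarrow M\rarrow0$ with $P$
projective.

 In~(b), we have $\sB=\sS^{\perp_{\ge1}}$, the cotorsion pair $(\sA,\sB)$
is hereditary, and the class $\sB$ is definable because $\sS$ consists of
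$\FP_2$-modules.
 For a pure-injective module $J$, the functors $\Ext_R^i({-},J)$ take
direct limits to inverse limits~\cite[Lemma~6.28]{GT}.
 So $\Ext^i_R(Z,J)=0$ for $Z\in\sC$, \ $i\ge1$, and pure-injective
$J\in\sB$.
 A module $B\in\sB$ of pure-injective dimension $\le n$ has
a coresolution of length $n$ by such modules~$J$.
 Hence a sequence~\eqref{finite-sequence} gives
$\Ext^1_R(M,B)\simeq\Ext^{n+1}_R(Z,B)=0$.
 It remains to apply~(a), or its version for $\aleph_m$-presented
modules, to $\sD=\sB$.
\end{proof}

 Theorem~\ref{definable-theorem} also strengthens item~(2) of
Section~\ref{introd-known}.

\begin{cor}
 A module $M$ is pure-projective if every pure exact sequence
$0\rarrow D\rarrow E\rarrow M\rarrow0$ with $D$ of finite pure-injective
dimension splits.
 In particular, a module which is an $n$-th pure syzygy for every $n$ is
pure-projective, and the pure global dimension of any ring is
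the supremum of the finite pure-injective dimensions of its modules.
\end{cor}

\begin{proof}
 Apply Theorem~\ref{definable-theorem} to $\sD=\Modr R$ and the kernel
$f$ of a pure epimorphism onto $M$ from a pure-projective module.
 The other assertions follow because a pure extension of an $n$-th pure
syzygy by a module of pure-injective dimension $\le n$ splits.
\end{proof}

\Section{Periodicity without Deconstructibility} \label{complexes-secn}

 We return to the notation of Section~\ref{introd-theorem-A} and prove
Theorem~B.
 The first step is an induction on cardinality in the spirit
of~\cite{BG}; it does not assume~(H).

\begin{prop} \label{self-syzygy-prop}
 Let\/ $\sM\subset\klim\sS$ be a set of objects with\/
$\sM\subset\Omega(\sM)$.
 Then\/ $\sM\subset\sA'$.
\end{prop}

\begin{proof}
 For each $X\in\sM$, fix a presentation as a direct limit of objects of
$\sS$ over a $\kappa$-directed poset~$I_X$.
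 We consider only models containing a parameter which records these
presentations and ensures, by Lemma~\ref{omega-lemma}(a), that
$$
 X|_N\in\Omega(\{Z|_N: Z\in\sM\cap N\})
 \qquad\text{for all $X\in\sM\cap N$}.
$$
 Call $N$ \emph{good} if $X|_N\in\sA'$ for all $X\in\sM\cap N$.
 By the displayed formula, it is enough for this that $\dim X|_N\le1$ for
all $X\in\sM\cap N$.

 Let $N_0\in N_1\in N_2\in\dotsb$ be small models.
 They form an increasing chain; let $N$ be its union.
 For $X\in\sM\cap N_k$, the set $I_X\cap N_k$ belongs to $N_{k+1}$, so it
has an upper bound in $I_X\cap N_{k+1}$.
 Thus, for every $X\in\sM\cap N$, the poset $I_X\cap N$ has a countable
cofinal subset, and $\dim X|_N\le1$ by Lemma~\ref{dimension-lemma}(c).
 So every set of cardinality $<\kappa$ is a subset of a small good model.

 The union $N$ of any directed set $J$ of good models is good, by
induction on~$|J|$.
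 This is clear for finite~$J$.
 An infinite $J$ is the union of a smooth chain of smaller directed
subsets, so $N$ is the union of a smooth chain of good models.
 Then Lemma~\ref{dimension-lemma}(b) gives $\dim X|_N\le1$ for all
$X\in\sM\cap N$.

 Finally, any set $x$ is a subset of a good model: choose recursively,
for each finite $u\subset x$, a small good model including $u$ and
the models chosen for the proper subsets of $u$, and take the union.
 For a given $X\in\sM$, we thus find a good model $N\ni X$ with $X|_N=X$.
\end{proof}

\begin{proof}[Proof of Theorem~B from Section~\ref{introd-theorem-B}]
 Let $Z^n$ be the objects of cocycles of $L^\bu$, and let $\sS_d$ be
the class of $\kappa$-presentable objects of dimension~$\le d$.
 We use the following facts from~\cite[Propositions~6.1 and~6.3]{Pos}.
 An object lies in $\klim\sS_d$ if and only if every morphism into it
from a $\kappa$-presentable object factors through an object of~$\sS_d$.
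 The class $\klim\sS_d$ is closed under $\kappa$-direct limits,
coproducts, and $\kappa$-pure subobjects, quotients, and extensions.

 We have $\sA\subset\sL_0$ by~\eqref{restrictions-of-A} and
$\sL_d\subset\klim\sS_d$ by~\eqref{limit-of-restrictions}.
 Together with~\eqref{C-in-Ld}, this shows that under either hypothesis
all $Z^n$ lie in $\klim\sS_d$ for one value of~$d$.
 It suffices to prove the conclusion with $\sS$ replaced by~$\sS_d$.
 Indeed, the $d$-th cosyzygies of objects of $\sB$ lie in
$\sS_d^{\perp_{\ge1}}$, so this gives $\dim Z^n\le d$; and then
$\Ext^i_\sK(Z^n,B)\simeq\Ext^{i+d}_\sK(Z^{n+d},B)=0$ for $B\in\sB$ and
$i\ge1$.

 After this replacement, $\sS$ contains all the $\kappa$-presentable
objects of~$\sA$.
 So the class $\sE=\klim\sS$ contains $\sA$, as well as all~$Z^n$.
 With the $\kappa$-pure exact sequences, $\sE$ is an exact category
having enough projectives, namely the direct summands of coproducts of
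objects of~$\sS$.

 For $n\ge0$, let $X_n^\bu$ be the acyclic complex
$\dotsb\rarrow L^{n-2}\rarrow L^{n-1}\rarrow Z^n\rarrow0$.
 It is a bounded above complex in~$\sE$.
 So there is a morphism $P_n^\bu\rarrow X_n^\bu$ with a $\kappa$-pure
acyclic cone, where $P_n^\bu$ is a bounded above complex of projective
objects of~$\sE$ \cite[Section~12]{Bueh}.
 The complex $P_n^\bu$ is then acyclic in $\sK$, and its objects of
cocycles lie in $\sA'$ by descending induction.
 Hence $\Hom_\sK(P_n^\bu,B)$ is acyclic for all $B\in\sB$.

 Put $X^\bu=\coprod_nX_n^\bu$ and $P^\bu=\coprod_nP_n^\bu$.
 The cone of $P^\bu\rarrow X^\bu$ is $\kappa$-pure acyclic, since
the $\kappa$-pure short exact sequences are the $\kappa$-direct limits of
split ones and so are closed under coproducts.
 The union $L^\bu=\bigcup_nX_n^\bu$ stabilizes in every degree, so
the telescope sequence
$$
 0\rarrow X^\bu\overset u\rarrow X^\bu\rarrow L^\bu\rarrow0
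$$
is termwise split.
 Any morphism from $P_n^\bu$, hence from $P^\bu$, to a $\kappa$-pure
acyclic complex is null-homotopic.
 So $u$ lifts up to homotopy to an endomorphism of~$P^\bu$.
 Let $T^\bu$ be the cone of this endomorphism.
 Complete the resulting square to a morphism of triangles, and let
$Q^\bu$ be the cone of its third component $T^\bu\rarrow L^\bu$.

 By the five lemma, $\Hom_\sK(G,Q^\bu)$ is acyclic for all
$\kappa$-presentable~$G$.
 So $Q^\bu$ is a $\kappa$-pure acyclic complex with terms in~$\sA$.
 Its objects of cocycles lie in $\sE$ and are tame by Proposition~A(ii).
 They form a set $\sM$ with $\sM\subset\Omega(\sM)$, so they belong to
$\sA'$ by Proposition~\ref{self-syzygy-prop}.

 For $B\in\sB$, both $\Hom_\sK(Q^\bu,B)$ and $\Hom_\sK(T^\bu,B)$ are
therefore acyclic, and so is $\Hom_\sK(L^\bu,B)$.
 This means that every morphism $Z^n\rarrow B$ extends to $L^n$, whence
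$\Ext^1_\sK(Z^{n+1},B)=0$.
 As $\sB$ is closed under cosyzygies, all $Z^n$ belong to~$\sA'$.
\end{proof}

\Section{Counterexamples} \label{examples-secn}

 For an infinite set $\Lambda$, consider the free Boolean ring
$R=\mathbb F_2[x_i: i\in\Lambda]/(x_i^2-x_i)$, the ideal $I$ generated by
all the $x_i$, and the simple module $T=R/I$.
 All $R$-modules are flat.
 By a theorem of Pierce~\cite{Pie} (see also Osofsky~\cite{Os2}),
the projective dimension of $I$ is $m$ if $|\Lambda|=\aleph_m$ with
$m<\omega$, and is infinite if $|\Lambda|\ge\aleph_\omega$.
 The module $T$ is not projective, since $I$ is not finitely generated.

\begin{proof}[Proof of Proposition~0 from
Section~\ref{introd-theorem-zero}]
 (i)~Let $|\Lambda|=\aleph_m$, so that $|R|=\aleph_m$ and $T$ has
projective dimension $m+1$.
 Resolve $T$ by free modules of rank $\le\aleph_m$, and let $M$ be
the $m$-th syzygy.
 Then $M$ is $\aleph_m$-presented and not projective.
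 Pure-injective $R$-modules are injective, so
$\Ext^1_R(M,D)\simeq\Ext^{m+1}_R(T,D)=0$ for all $D$ of pure-injective
dimension~$\le m$.

 (ii)~Let $|\Lambda|=\aleph_\omega$.
 The $R$-module $T$ is injective, because $T$ is a field which is flat
over~$R$.
 So any nonzero morphism $T\rarrow X$ is a split monomorphism.
 As $T$ has infinite projective dimension, $\Hom_R(T,X)=0$ for all $X$ of
finite projective dimension.

 Over any ring and for each $n$, the modules of projective dimension
$\le n$ are filtered by the members of a fixed set of such
modules~\cite[Proposition~4.1]{AEJO}.
 Let $\sU$ be the union of these sets and~$\{R\}$.
 Since $T$ is simple, the condition $\Hom_R(T,X)=0$ passes from
the modules of $\sU$ to all $X\in\Fil(\sU)^\oplus$.
 So $T\notin\Fil(\sU)^\oplus$, and by~(E2) there is a module
$B\in\sU^{\perp_1}$ with $\Ext^1_R(T,B)\ne0$.
 It is not cotorsion, because $T$ is flat.
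 By~(E1), one has $\Ext^1_R(F,B)=0$ for all $F$ of finite projective
dimension.
\end{proof}

\bigskip
\begin{thebibliography}{99}
\smallskip

\bibitem{AR}
 J.~Ad\'amek, J.~Rosick\'y.
   Locally presentable and accessible categories.
London Math.\ Soc.\ Lecture Note Series~189, Cambridge Univ.\ Press, 1994.

\bibitem{AEJO}
 S.~T.~Aldrich, E.~E.~Enochs, O.~M.~G.~Jenda, L.~Oyonarte.
   Envelopes and covers by modules of finite injective and projective
dimensions.
\textit{J.~Algebra} \textbf{242}, p.~447--459, 2001.

\bibitem{BCE}
 S.~Bazzoni, M.~Cort\'es-Izurdiaga, S.~Estrada.
   Periodic modules and acyclic complexes.
\textit{Algebr.\ Represent.\ Theory} \textbf{23}, p.~1861--1883, 2020.

\bibitem{BHP}
 S.~Bazzoni, M.~Hrbek, L.~Positselski.
   Fp-projective periodicity.
\textit{J.~Pure Appl.\ Algebra} \textbf{228}, article 107497, 2024.

\bibitem{BG}
 D.~J.~Benson, K.~R.~Goodearl.
   Periodic flat modules, and flat modules for finite groups.
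\textit{Pacific J.~Math.}\ \textbf{196}, p.~45--67, 2000.

\bibitem{Bueh}
 T.~B\"uhler.
   Exact categories.
\textit{Expo.\ Math.}\ \textbf{28}, p.~1--69, 2010.

\bibitem{Cox}
 S.~Cox.
   Maximum deconstructibility in module categories.
\texttt{arXiv:2012.11084}.

\bibitem{Dav}
 R.~O.~Davies.
   Covering the plane with denumerably many curves.
\textit{J.~London Math.\ Soc.}\ \textbf{38}, p.~433--438, 1963.

\bibitem{EM}
 P.~C.~Eklof, A.~H.~Mekler.
   Almost free modules: set-theoretic methods.
Revised edition, North-Holland, 2002.

\bibitem{ET}
 P.~C.~Eklof, J.~Trlifaj.
   How to make Ext vanish.
\textit{Bull.\ London Math.\ Soc.}\ \textbf{33}, p.~41--51, 2001.

\bibitem{EG}
   Ext-orthogonality and Gorenstein modules.
Preprint, \texttt{arXiv:2612.42569}.

\bibitem{GT}
 R.~G\"obel, J.~Trlifaj.
   Approximations and endomorphism algebras of modules.
Second edition, De Gruyter, 2012.

\bibitem{Her}
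 I.~Herzog.
   The Ziegler spectrum of a locally coherent Grothendieck category.
\textit{Proc.\ London Math.\ Soc.}\ \textbf{74}, p.~503--558, 1997.

\bibitem{KG}
 I.~Kaperonis, K.~Golfis.
   On strongly FP-injective accessibility and weakly FP-projective
periodicity.
Preprint, \texttt{arXiv:2610.38859}.

\bibitem{Kra}
 H.~Krause.
   The spectrum of a locally coherent category.
\textit{J.~Pure Appl.\ Algebra} \textbf{114}, p.~259--271, 1997.

\bibitem{Neem}
 A.~Neeman.
   The homotopy category of flat modules, and Grothendieck duality.
\textit{Invent.\ Math.}\ \textbf{174}, p.~255--308, 2008.

\bibitem{Os1}
 B.~L.~Osofsky.
   Upper bounds on homological dimensions.
\textit{Nagoya Math.~J.}\ \textbf{32}, p.~315--322, 1968.

\bibitem{Os2}
 B.~L.~Osofsky.
   Homological dimension and cardinality.
\textit{Trans.\ Amer.\ Math.\ Soc.}\ \textbf{151}, p.~641--649, 1970.

\bibitem{Pie}
 R.~S.~Pierce.
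   The global dimension of Boolean rings.
\textit{J.~Algebra} \textbf{7}, p.~91--99, 1967.

\bibitem{Pos}
 L.~Positselski.
   Generalized periodicity theorems.
\texttt{arXiv:2301.00708}.

\bibitem{Pre}
 M.~Prest.
   Purity, spectra and localisation.
Encyclopedia Math.\ Appl.~121, Cambridge Univ.\ Press, 2009.

\bibitem{SarSt}
 J.~\v Saroch, J.~\v S\v tov\'\i\v cek.
   Singular compactness and definability for $\Sigma$-cotorsion and
Gorenstein modules.
\textit{Selecta Math.\ (N.S.)} \textbf{26}, Paper No.~23, 2020.

\bibitem{Sim}
 D.~Simson.
   Pure-periodic modules and a structure of pure-projective resolutions.
\textit{Pacific J.~Math.}\ \textbf{207}, p.~235--256, 2002.

\bibitem{Sto}
 J.~\v S\v tov\'\i\v cek.
   Deconstructibility and the Hill Lemma in Grothendieck categories.
\textit{Forum Math.}\ \textbf{25}, p.~193--219, 2013.

\end{thebibliography}
\end{document}
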